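\documentclass[11pt,oneside]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cc}{\mathcal}

\begin{document}

\title{Embedding Partial Symmetric Layer-Rainbow Latin Cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bahmanian determined when a symmetric layer-rainbow Latin cube of order $m$ embeds in one of order $n$. We remove the hypothesis that the smaller array is a complete cube. For $n\geq2m$ and $n$ large, we show that a symmetric $m\times m\times m$ array on up to $n^2$ symbols, with no symbol repeated in a layer, embeds if and only if it satisfies an explicit family of counting inequalities. The range $n\geq2m$ is best possible. For $m\geq100$ we determine exactly the orders $n$ in which every partial symmetric cube of order $m$ embeds. The threshold is $(1+2/\sqrt3)m+O(1)$ when $n\equiv0\pmod3$ and $3m/\sqrt2+O(1)$ when $n\equiv2\pmod3$. This proves a conjecture of Bahmanian with the optimal asymptotic constant.
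\end{abstract}

\maketitle

\section{Introduction}

An $n\times n\times n$ array on $n^2$ symbols is a \emph{layer-rainbow Latin cube} when each symbol appears once in each layer, a layer being the set of cells with one coordinate prescribed. As in~\cite{B23}, it is \emph{symmetric} if it is constant on each of the sets
\[
 \{(i,j,k),(j,k,i),(k,i,j)\},\quad\{(i,i,j),(j,j,i)\},\quad\{(i,j,i),(j,i,j)\},\quad\{(i,j,j),(j,i,i)\},
\]
where $i,j,k$ are distinct. These sets and the single cells $(i,i,i)$ are the \emph{orbits}. From now on \emph{cube} means symmetric layer-rainbow Latin cube, congruences are modulo $3$ unless stated otherwise, and $q=n-m>0$. A cube of order $n>3$ exists exactly when $n\not\equiv1$~\cite{B23}.

Bahmanian~\cite{B26} proved that a cube of order $m$ embeds in one of order $n$ if and only if cubes of order $n$ exist, $(m,n)\ne(2,5)$, $n\geq2m$, and, when $q\equiv1$,
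\begin{equation}\label{eq:source}
 4m^2\leq q(3q+1).
\end{equation}
In that theorem the small array uses only $m^2$ symbols, each of which meets every layer. The classical two-dimensional theorems make no such assumption. Cruse~\cite{Cruse} characterized the symmetric $m\times m$ Latin rectangles on $n$ symbols that embed in a symmetric Latin square of order $n$, and Evans~\cite{Evans} showed that every partial Latin square of order $m$ embeds in each order $n\geq2m$.

In a \emph{partial cube}, some of the orbits are filled, each with a single symbol, and no symbol is repeated in a layer. It is a \emph{box} if no cell is empty. The problem of embedding a box on $n^2$ symbols was posed in~\cite{B24}, along with the conjecture that for some constant $c\geq3$ every box embeds whenever $n\geq cm$ and $n\not\equiv1$. That paper proves the analogous statement for the complete $3$-uniform hypergraph when $n\geq3m$, improving the bound $(2+\sqrt2)m$ of Bahmanian and Rodger~\cite{BR}. The threshold $2m$ in~\cite{HH,CFD2} concerns colorings whose classes are regular.

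Consider a box with coordinate set $A$, $|A|=m$, on a set of $n^2$ symbols, some of which may be unused. Let $e_c$ be the number of occurrences of the symbol $c$, and let $U_c$ be the set of $v\in A$ such that $c$ is absent from the $v$th layer. By symmetry the direction of the layer is immaterial. Define $r_c\in\{0,1,2\}$ by $r_c\equiv e_c-n$, and write $x^+=\max\{x,0\}$. Our first result is the analogue of Cruse's theorem.

\begin{theorem}\label{thm:cruse}
There is an absolute constant $n_0$ with the following property. Suppose that $n\geq\max\{2m,n_0\}$, or that $m\geq21$ and $n\geq2m+12$. A box of order $m$ on $n^2$ symbols embeds in a cube of order $n$ if and only if
\begin{equation}\label{eq:hall}
 \sum_c\bigl(r_c-|U_c\setminus W|\bigr)^+\leq3q|W|+\frac{q(3q+1)}2\qquad\text{for every }W\subseteq A.
\end{equation}
\end{theorem}

For a complete cube, the case $W=\varnothing$ of \eqref{eq:hall} gives \eqref{eq:source}, and Theorem~\ref{thm:cruse} reduces to the criterion of~\cite{B26}. The theorem is false for $n=2m-1$; see Remark~\ref{rem:sharp}. Our second result is an exact analogue of Evans's theorem.

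\begin{theorem}\label{thm:evans}
Let $m\geq100$, and define $j\in\{0,1,2\}$ by $j\equiv m+1$. Every partial cube of order $m$ on at most $n^2$ symbols embeds in a cube of order $n$ if and only if
\begin{enumerate}
\item[(i)] $n\equiv0$ and $4(m-j)^2\leq q(3q+6j+1)$, or
\item[(ii)] $n\equiv2$ and $n(n+1)\geq6\lfloor m(3m+1)/4\rfloor$.
\end{enumerate}
\end{theorem}

Thus the bound \eqref{eq:source}, which some complete cubes require, already suffices for all partial cubes.

\begin{corollary}\label{cor:evans}
Let $n\not\equiv1$ and $n\geq216$, and suppose that \eqref{eq:source} holds, as it does when $n\geq(1+2/\sqrt3)m$. Then every partial cube of order $m$ on at most $n^2$ symbols embeds in a cube of order $n$.
\end{corollary}

This proves the conjecture of~\cite{B24}, and $1+2/\sqrt3$ cannot be replaced by a smaller constant. The method also lowers the bound $3m$ of~\cite{B24} to the optimal $2m$ for large $n$ (Theorem~\ref{thm:triples}). We have not computed $n_0$, and we give no criterion for individual boxes when $n<2m$.

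As in~\cite{B24}, we amalgamate the new vertices and arrive at a list edge-coloring problem for a complete multigraph, with a lower bound on the size of each color class. In~\cite{B24} the sufficient conditions are chosen so that these lower bounds vanish. Here we meet them by a recoloring argument in the spirit of augmenting paths and Vizing fans. Section~\ref{sec:reduction} gives the reduction, Section~\ref{sec:general} treats $n\geq2m+12$, and Section~\ref{sec:boundary} treats the remaining orders. Theorem~\ref{thm:evans} is proved in Section~\ref{sec:hosts}.

\section{Hypergraph formulation and the reduction}\label{sec:reduction}

Let $\cc H_n=K_n^1\cup3K_n^2\cup2K_n^3$. Its edges correspond to the orbits. An orbit with coordinate set $S$ has $|S|$ cells, one in each layer indexed by a member of $S$. Hence partial cubes are proper partial edge-colorings of $\cc H_m$, and cubes are one-factorizations~\cite{B23}. We call symbols \emph{colors}, and say that $c$ \emph{covers} $v$ if $v\notin U_c$. Put
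\[
 u_c=|U_c|=m-e_c,\qquad P=\frac{q(3q+1)}2=3\binom q2+2q.
\]
In a box every vertex is covered by exactly $m^2$ colors, so $\sum_ce_c=m^3$. The number $\omega(ab)$ of colors covering both $a$ and $b$ is at least $2m-1$, the number of edges containing $a$ and $b$.

The \emph{weight} of an edge $S$ is $3-|S|$. Let $\delta_c$ be the total weight of the edges of color $c$ in the box. Then
\[
 \sum_c\delta_c=\frac{m(3m+1)}2,\qquad r_c\equiv-\delta_c-n\equiv-(u_c+q).
\]

Let $B$ be the set of $q$ new vertices, and identify them to one vertex $\beta$. For distinct $a,b\in A$, the added edges have the following multiplicities.
\[
\begin{array}{c|cccccc}
\text{edge}&ab\beta&a\beta^2&a\beta&\beta&\beta^2&\beta^3\\ \hline
\text{multiplicity}&\mu:=2q&\nu:=q(q-1)&3q&q&3\binom q2&2\binom q3
\end{array}
\]

\begin{lemma}\label{lem:necessity}
If a box embeds in a cube of order $n$, then \eqref{eq:hall} holds. Moreover, \eqref{eq:hall} implies $n\not\equiv1$.
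\end{lemma}

\begin{proof}
The added edges of color $c$ cover $u_c+q$ vertices, so their total weight is congruent to $r_c$, and is therefore at least $r_c$. Edges $a\beta$ with $a\notin W$ contribute at most $|U_c\setminus W|$. All other added edges, of all colors, have total weight $3q|W|+P$. This proves \eqref{eq:hall}.

For $W=A$, the inequality reads
\begin{equation}\label{eq:global}
 \sum_c(r_c+\delta_c)\leq\frac{n(3n+1)}2.
\end{equation}
If $n\equiv1$, each of the $n^2$ terms is at least $2$, which is impossible for $n>1$.
\end{proof}

An \emph{allocation} consists of sets $Z_c\subseteq U_c$, of size $z_c$, and integers $s_c,p_c\geq0$, such that every vertex lies in exactly $3q$ of the sets $Z_c$ and
\[
 \sum_cs_c=q,\qquad\sum_cp_c\leq3\binom q2,\qquad z_c+2s_c+p_c\equiv r_c,\qquad z_c+3s_c\leq8,\qquad p_c\leq2.
\]
Given an allocation, put
\[
 V_c=U_c\setminus Z_c,\qquad L(v)=\{c:v\in V_c\},\qquad\ell_c=\frac{2u_c-z_c+s_c+2p_c-q}3.
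\]
The congruence makes $\ell_c$ an integer, and $|L(v)|=n^2-m^2-3q=\mu(m-1)+\nu$.

A \emph{packing} is a family of matchings $M_c$ on the sets $V_c$ in which every pair from $A$ is used exactly $\mu$ times. We write $x_c=|M_c|$. Let $Y_c$ be the set of vertices of $V_c$ missed by $M_c$, and put $y_c=|Y_c|$. Every vertex lies in exactly $\nu$ of the sets $Y_c$.

We use the following case of the detachment theorem~\cite[Theorem~1.1]{CFD}. Suppose that in an edge-colored hypergraph no edge contains $\beta$ more than $q$ times, every color has degree $q$ at $\beta$, and each multiplicity of an edge $S\beta^i$, with $\beta\notin S$, is divisible by $\binom qi$. Then $\beta$ can be split into a $q$-set $B$ so that every color has degree $1$ at each vertex of $B$, and the copies of $S\beta^i$ are shared equally among the sets $S\cup T$ with $T\in\binom Bi$.

\begin{lemma}\label{lem:reduction}
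Let $q\geq\max\{m,15\}$. If some allocation has a packing with $x_c\geq\ell_c$ for every $c$, then the box embeds in a cube of order $n$.
\end{lemma}

\begin{proof}
Give color $c$ to one copy of $ab\beta$ for each $ab\in M_c$, of $a\beta^2$ for each $a\in Y_c$, and of $a\beta$ for each $a\in Z_c$, and to $s_c$ copies of $\beta$. This uses all edges of these four types, and every color now has degree $1$ at every vertex of $A$. The degree that $c$ still needs at $\beta$ is
\[
 q-x_c-2y_c-z_c-s_c=2p_c+3t_c,\qquad\text{where }t_c=x_c-\ell_c\geq0.
\]
We finish with the exchange used in~\cite{B26}. These remainders sum to $6\binom q2+6\binom q3$. Hence $d=\binom q2-\frac13\sum p_c$ is a nonnegative integer and $\sum t_c=2\binom q3+2d$. Since $n^2\leq4q^2\leq2\binom q3$, we have $\sum\lfloor t_c/2\rfloor\geq d$. Choose integers $0\leq d_c\leq t_c/2$ with sum $d$, and give color $c$ to $p_c+3d_c$ copies of $\beta^2$ and $t_c-2d_c$ copies of $\beta^3$. All edges are now colored and every color has degree $q$ at $\beta$. Detaching $\beta$ gives the required one-factorization.
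\end{proof}

\section{The general construction}\label{sec:general}

Throughout this section, $q\geq m\geq21$ and the box satisfies \eqref{eq:hall}.

\medskip
\noindent\textit{Finding an allocation.}
Regard the $3q$ edges $v\beta$ as \emph{tokens} of $v$. Color $c$ \emph{holds} one of them if $v\in Z_c$, and \emph{can accept} $v$ if $v\in U_c\setminus Z_c$. A token held by no color is \emph{spare}. At most $m^2+3q$ colors cannot accept a given vertex.

A \emph{draft} is a family of sets $Z_c\subseteq U_c$, containing each vertex at most $3q$ times, such that $f_c:=r_c-z_c\geq0$ and $f:=\sum f_c\leq P$. By the max-flow min-cut theorem, the largest value of $\sum z_c$ under the constraints other than $f\leq P$ is
\[
 \min_{W\subseteq A}\Bigl(3q|W|+\sum_c\min\{r_c,|U_c\setminus W|\}\Bigr).
\]
So \eqref{eq:hall} says precisely that a draft exists.

\begin{lemma}\label{lem:allocation}
An allocation exists.
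\end{lemma}

\begin{proof}
We start from any draft and modify it in three steps.

\noindent\textit{Step 1.} Suppose that $f>P-3q$ and fewer than $q$ colors have $f_c=2$. Then more than $P-5q\geq m^2+3q+2$ colors have $f_c=1$, so every vertex can be accepted by at least two of them. If there is a spare token, give it to such a color; this lowers $f$. Otherwise $\sum r_c=3mq+f>n^2+q$, so some color has $r_c=2$ and $f_c<2$. Pass its tokens to distinct colors with $f_c=1$; this preserves $f$ and creates one more color with $f_c=2$. After at most $4q$ rounds, either $f\leq P-3q$ or at least $q$ colors have $f_c=2$.

\noindent\textit{Step 2.} If $f\leq P-3q$, put $s_c=1$ for $q$ colors with the smallest values of $u_c$. Otherwise put $s_c=1$ for $q$ colors with $f_c=2$. All other $s_c$ are zero. From now on, $p_c\in\{0,1,2\}$ is determined by $z_c+2s_c+p_c\equiv r_c$. In the first case $\sum p_c\leq f+q$, and in the second $\sum p_c=f-2q$. In both cases $\sum p_c\leq3\binom q2$.

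\noindent\textit{Step 3.} Let $g_v$ be the number of spare tokens of $v$. As long as some color holds a token of $w$ and can accept a vertex $v$ with $g_v\geq g_w+2$, replace $w$ by $v$ in that color. This lowers $\sum g_v^2$ and changes no $z_c$. When the process stops, put $g=\sum g_v$.

We claim that $\max g_v\leq\lceil g/3\rceil$. Let $v$ attain the maximum, and let $K=\{w:g_w\geq g_v-1\}$. If $|K|\geq3$, then $g\geq3g_v-2$. If $|K|\leq2$, observe that tokens of vertices outside $K$ are held only by colors that cannot accept $v$. These colors hold at most $2m^2+3q$ such tokens, so $g\geq3q(m-3)-2m^2\geq9q\geq3g_v$. The claim follows.

List the spare tokens vertex by vertex and deal them cyclically into $\lceil g/3\rceil\leq mq$ groups. Each group consists of at most three tokens, of distinct vertices. The total \emph{shortage} $3\lceil g/3\rceil-g$ is at most $2$. Place the groups one at a time. A color is \emph{eligible} for a group if it can accept all its vertices, has $s_c=0$, and has received at most one group so far. The number of eligible colors is at least
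\begin{equation}\label{eq:eligible}
 n^2-3(m^2+3q)-q-\frac{mq}2\geq\frac{q^2}2-10q>0.
\end{equation}
Give the group to an eligible color with largest $u_c$.

Now every token is held and $z_c+3s_c\leq8$. A group of size $3-i$ raises $p_c$ by at most $i$, so $\sum p_c\leq3\binom q2+2$. But $\sum p_c\equiv\sum r_c-2q\equiv m^3-n^3-2q\equiv0$. Hence $\sum p_c\leq3\binom q2$.
\end{proof}

\medskip
\noindent\textit{Finding a packing.}
Fix an allocation. Choose matchings $M_c$ on the sets $V_c$ that use each pair at most $\mu$ times and, subject to this, have as many edges as possible. Let $G_0$ be the complete graph on $A$. Given $G_k$, let $d_k$ be its degree function, let $F_k(v)$ be the set of $c\in L(v)$ such that $M_c$ has no edge of $G_k$ at $v$, and put
\[
 G_{k+1}=\{ab:|F_k(a)\cap F_k(b)|<64\}.
\]
By induction $G_{k+1}\subseteq G_k$. Also
\begin{equation}\label{eq:F}
 |F_k(v)|\geq\nu+\mu(m-1-d_k(v)).
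\end{equation}

\begin{lemma}\label{lem:packing}
Let $q\geq28$. Every pair used fewer than $\mu$ times lies in $G_6$, and $G_3$ is triangle-free. If $k\geq3$ and $ab\in G_{k+1}$, then $d_k(a)+d_k(b)\leq m$ and
\begin{equation}\label{eq:list}
 \mu(m-1)+q^2-m^2-4q+\omega(ab)\leq|L(a)\cap L(b)|<\mu\bigl(d_k(a)+d_k(b)-1\bigr)+64.
\end{equation}
In particular, a packing exists if $q\geq m+12$.
\end{lemma}

\begin{proof}
We show by induction on $k\leq6$ that if $ab\notin G_k$ and $X$ is a set of at most $64-2^k$ colors, then the multiplicity of $ab$ can be raised by one, with all other multiplicities unchanged, by altering at most $2^k-1$ matchings, none of them with color in $X$. This is vacuous for $k=0$.

Let $ab\notin G_{k+1}$ and $|X|\leq64-2^{k+1}$, and choose $c\in(F_k(a)\cap F_k(b))\setminus X$. Delete from $M_c$ its edges at $a$ and $b$, and add $ab$. At most two pairs were deleted, and they lie outside $G_k$. Restore them in turn by the induction hypothesis, avoiding $X$ and all colors already altered. At most $64-2^k$ colors have to be avoided, and at most $2^{k+1}-1$ are altered in all. This completes the induction, and maximality gives the first assertion.

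If $Q$ is an $i$-clique of $G_{k+1}$, then $\sum_{v\in Q}|F_k(v)|\leq n^2+64\binom i2$. Since $5\nu>4q^2+640$, the graph $G_1$ has no $5$-clique. Suppose that $G_k$ has no $(i+1)$-clique. Then each vertex outside $Q$ has a non-neighbor in $Q$ in $G_k$, and \eqref{eq:F} gives
\[
 64\binom i2\geq i\nu+\mu(m-i)-n^2=(i-1)q^2-m^2-3iq.
\]
This is false for $i=4$ and for $i=3$. Hence $G_2$ has no $4$-clique and $G_3$ has no triangle, which gives $d_k(a)+d_k(b)\leq m$.

The lower bound in \eqref{eq:list} equals $n^2-2m^2+\omega(ab)-6q$, and follows by inclusion--exclusion. For the upper bound, all but fewer than $64$ colors of $L(a)\cap L(b)$ use one of the $d_k(a)+d_k(b)-1$ pairs of $G_k$ that meet $\{a,b\}$. Finally, if $q\geq m+12$ then $q^2-m^2-4q>64$, so $G_4$ is empty.
\end{proof}

\medskip
\noindent\textit{Meeting the lower bounds.}
Fix an allocation that has a packing, and choose a packing that minimizes the \emph{shortfall} $\sum(\ell_c-x_c)^+$. Suppose that the shortfall is positive, and fix $c_0$ with $x_{c_0}<\ell_{c_0}$. Let $\cc S$ be the set of colors with $x_c>\ell_c$, and let $\cc N$ be its complement. For $c\in\cc N$,
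\begin{equation}\label{eq:y}
 y_c\geq u_c-z_c-2\ell_c=\frac{2q-u_c-z_c-2s_c-4p_c}3\geq\frac{2q-m-16}3.
\end{equation}

We consider sequences of moves in which one color is \emph{active}, initially $c_0$. A pair is \emph{available} if both its vertices lie in $V_c$ and are missed by the current matching of the active color $c$. A \emph{move} transfers an available pair from another matching to $M_c$, and the color that loses the pair becomes active. The result is again a packing. The net effect of a sequence on the sizes is to add one to $x_{c_0}$ and subtract one from the size of the active color. By minimality, no color of $\cc S$ can ever become active.

Let $E_k$ be the graph of pairs that are available after some sequence of at most $k$ moves. Thus $E_0\subseteq E_1\subseteq\cdots$, and $E_0$ is the clique on $Y_{c_0}$. The symbols $M_c$ and $Y_c$ below refer to the original packing. Let $R_k$ be the set of colors $c$ with $M_c\cap E_k\neq\varnothing$.

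\begin{lemma}\label{lem:exposure}
We have $R_k\subseteq\cc N$, and $Y_c$ is a clique of $E_{k+1}$ for each $c\in R_k$. For each $ab\in E_k$, there are at most $2k$ choices of $(c,v)$ with $ab\in M_c$ and $v\in Y_c$ for which $av$ and $bv$ are not both in $E_{k+1}$. Consequently, with $x_c'=|M_c\cap E_k|$,
\begin{equation}\label{eq:count}
 \sum_{c\in R_k}\sum_{v\in Y_c}\deg_{E_{k+1}}(v)\geq\sum_{c\in R_k}y_c(y_c-1+2x_c')-4k|E_k|.
\end{equation}
\end{lemma}

\begin{proof}
Take a shortest sequence after which $ab$ is available. It never transfers $ab$. So if $ab\in M_c$, one more move makes $c$ active, and hence $c\in\cc N$. When $c$ first becomes active in this extended sequence, it has gained no edge, so all pairs in $Y_c$ are available. At the end, $av$ and $bv$ are available for every $v\in Y_c$ that does not lie in an edge gained by $c$. The first moves add at most $k$ edges in total, and the last move adds an edge to a color that did not contain $ab$. This leaves at most $2k$ exceptions $(c,v)$.

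For $c\in R_k$, a vertex $v\in Y_c$ is therefore adjacent in $E_{k+1}$ to the other $y_c-1$ vertices of $Y_c$ and to the $2x_c'$ ends of $M_c\cap E_k$, apart from a loss of at most two for each exception. This gives \eqref{eq:count}.
\end{proof}

\begin{lemma}\label{lem:general}
If $q\geq m+12$, then the box embeds in a cube of order $n$.
\end{lemma}

\begin{proof}
By the preceding lemmas it suffices to rule out a positive minimum shortfall. Let $c\in R_k$ and put $h=q-u_c-s_c-2p_c\geq1$. Then $y_c\geq u_c-z_c-2\ell_c=\ell_c+h$ and $\ell_c\geq x_c'$. Hence $y_c(y_c-1)\geq x_c'(\ell_c+2h-1)$, and
\[
 y_c(y_c-1+2x_c')\geq(3\ell_c+4h-1)x_c'=(3q-2u_c-z_c-3s_c-6p_c-1)x_c'\geq(q+3)x_c'.
\]
We have $\sum x_c'=\mu|E_k|$. The left side of \eqref{eq:count} is at most $2\nu|E_{k+1}|=\mu(q-1)|E_{k+1}|$. Therefore
\[
 (q-1)|E_{k+1}|\geq\Bigl(q+3-\frac{2k}q\Bigr)|E_k|.
\]
Using $\ln t\geq1-1/t$, we obtain
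\[
 \ln\frac{|E_{2q+1}|}{|E_0|}\geq\sum_{k=0}^{2q}\frac{4-2k/q}{q+3}=\frac{2(2q+1)}{q+3}\geq3.
\]
By \eqref{eq:y}, $|E_0|\geq m^2/18$. So $|E_{2q+1}|>m^2$, which is impossible.
\end{proof}

\section{The sharp boundary}\label{sec:boundary}

In this section $m\leq q\leq m+11$, the box satisfies \eqref{eq:hall}, and $m$ is large. All asymptotic estimates are uniform as $m\to\infty$. Some boxes now leave no room to spare, so the allocation has to be chosen with care.

A color is \emph{low} if $u_c\leq m^{3/4}$, \emph{top} if $e_c\leq m^{3/4}$, and \emph{middle} otherwise. The quantity
\[
 \Sigma=\sum_c\min\{u_c,e_c\}
\]
measures how far the box is from a complete cube. The \emph{cost} of an allocation is
\[
 \Gamma=\sum_{c\text{ low}}z_c+\sum_{c\text{ top}}(s_c+2p_c).
\]

\begin{lemma}\label{lem:cheap}
There is an allocation in which the low colors hold at most $0.6m^2$ tokens and
\begin{equation}\label{eq:cheap}
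 \Gamma<0.9\Sigma+q(q^2-m^2)+3.
\end{equation}
\end{lemma}

\begin{proof}
Choose a draft that minimizes the number $T$ of tokens held by low colors and, subject to this, minimizes $f$. Put $H=\sum_{c\text{ top}}f_c$. If $T>0$, then $f=P$, since otherwise a low color could drop a token. Moreover,
\begin{itemize}
\item[$(*)$] a color that is not low and has $f_c>0$ cannot accept a vertex that has a spare token or a token held by a low color.
\end{itemize}

Suppose that $T\geq m^2/2$. The set $K$ of vertices with a token on a low color has size at least $m/7$. By $(*)$, every color that is low or has $f_c>0$ covers all but $o(m)$ vertices of $K$. Each vertex is covered $m^2$ times, so there are at most $m^2+o(m^2)$ such colors. Their values $r_c$ sum to at least $T+P$. Thus in all cases
\begin{equation}\label{eq:T}
 T\leq m^2/2+o(m^2).
\end{equation}

Apply the three steps of Lemma~\ref{lem:allocation} to this draft. Steps 1 and 2 alter $O(m)$ colors. In Step 3 a group goes to a low color only if all eligible colors are low. By \eqref{eq:eligible}, each vertex of such a group lies in $U_c$ for at least $m^2/3$ low colors. Putting $\Sigma_0=\sum_{c\text{ low}}u_c$, we see that there are at most $3\Sigma_0/m^2$ such vertices. So Step 3 adds $O(\Sigma_0/m)=o(m^2)$ tokens to low colors. This proves the first assertion, and shows that $\Gamma\leq T+2H+o(m^2)$.

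We always have $\Gamma\leq3mq+q+6\binom q2\leq7m^2$, so we may assume $\Sigma<10m^2$. Then there are $o(m^2)$ middle colors. Since $\sum e_c=m^3$, there are $m^2+o(m^2)$ low colors and $3m^2+o(m^2)$ top colors. Put $\rho=\sum_{c\text{ top}}r_c$. If $H>0$, then $(*)$ shows that all but $o(m^2)$ of the $3mq$ tokens are held by top colors in the draft. Hence
\begin{equation}\label{eq:rho}
\begin{cases}
 T=o(m^2)\text{ and }\rho\geq3m^2+H-o(m^2),&H>0,\\
 \rho\leq3m^2-T+o(m^2),&H=0.
\end{cases}
\end{equation}

\noindent\textit{The case $n\equiv2$.} Here $r_c\equiv e_c+1$. So $1-e_c/2\leq r_c\leq1+e_c/4$, except for the at most $m$ colors with $e_c=1$. Thus $-\Sigma/2-o(m^2)\leq\rho-3m^2\leq\Sigma/4+o(m^2)$, and \eqref{eq:rho} gives $T+2H\leq\Sigma/2+o(m^2)$.

\noindent\textit{The case $n\equiv0$.} Here $r_c\leq2\delta_c$, so $\rho\leq m(3m+1)$. If $H>0$, then \eqref{eq:rho} gives $T+2H=o(m^2)$. Suppose that $H=0$ and $T>0$. If $q>m$, then $T\leq q(q^2-m^2)/2$ by \eqref{eq:T}. If $q=m$, then $3\mid m$ and $r_c\leq2u_c$. Since $f=P$, \eqref{eq:T} gives
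\[
 2\Sigma\geq\sum_{c\text{ low}}r_c\geq T+P-o(m^2)\geq4T-o(m^2).
\]

In both cases $\Gamma\leq\frac12\bigl(\Sigma+q(q^2-m^2)\bigr)+o(m^2)$. This proves \eqref{eq:cheap} unless $q=m$ and $\Sigma<m^2/5$, which we now assume.

At least $0.8m^2-o(m^2)$ colors have $u_c=0$. If $m\equiv1$, each of them has $\delta_c\geq2$, contrary to $\sum\delta_c=m(3m+1)/2$. Since $n=2m\not\equiv1$, it follows that $3\mid m$. Then $r_c\leq\min\{e_c,2u_c\}$, so $\sum r_c\leq2\Sigma<0.4m^2$. Consequently $f<P-3q$ and $T=H=0$. Step 1 does nothing, and Step 2 uses only low colors. The shortage $i\leq2$ in Step 3 is congruent to the number of tokens held in the draft. That number is at most $\Sigma$, because a color that is not low has $r_c\leq\min\{u_c,e_c\}$. So $i\leq\Sigma$, and
\[
 \Gamma\leq2i+O(\Sigma/m)\leq0.8\Sigma+2.4+O(\Sigma/m)<0.9\Sigma+3.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:packing2}
An allocation in which the low colors hold at most $0.6m^2$ tokens has a packing.
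\end{lemma}

\begin{proof}
Suppose not. In the notation of Lemma~\ref{lem:packing}, there is a pair $vw\in G_6$. Since $\omega(ab)\geq2m-1$, the left side of \eqref{eq:list} is at least $\mu(m-2)-1$. So for $k\geq3$ and $ab\in G_{k+1}$,
\begin{equation}\label{eq:degrees}
 m-1\leq d_k(a)+d_k(b)\leq m,\qquad\omega(ab)=O(m).
\end{equation}
We may assume $d_5(v)\geq(m-1)/2$. Let $S$ be the neighborhood of $v$ in $G_5$, and put $t=m-|S|$. By \eqref{eq:degrees}, $d_4(v)\leq m-d_5(w)\leq|S|+1$, and hence $d_4(a)\geq t-2$ for $a\in S$. As $G_4$ is triangle-free, $S$ is independent in $G_4$. So each $a\in S$ is adjacent in $G_4$ to all but at most two vertices outside $S$.

We first show that $t$ is small. The box has $|S|(|S|-1)t$ triple edges with exactly two vertices in $S$. A color with $h_c$ of these edges covers both ends of at least $2h_c(h_c-2)$ pairs of $G_4$. By \eqref{eq:degrees}, $\sum h_c(h_c-2)=O(m^3)$, and so $\sum h_c^2=O(m^3)$. The Cauchy--Schwarz inequality gives $\sum h_c=O(m^{5/2})$. Hence $t=O(\sqrt m)$.

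Let $a\in S$. By \eqref{eq:F} and \eqref{eq:degrees}, $|F_4(v)|\geq\nu+\mu(d_4(a)-1)$. Among the colors of $F_4(v)$, fewer than $64$ lie in $F_4(a)$. At most $m^2-\omega(va)\leq(m-1)^2$ of them cover $a$. At most $\mu(d_4(a)-1)$ of them use an edge of $G_4$ at $a$, because they do not use $va$. All the others hold a token of $a$, and there are at least $\nu-(m-1)^2-64\geq m-65$ of these. Summing over $a\in S$, the colors of $F_4(v)$ hold at least $m^2-o(m^2)$ tokens.

Let $c\in F_4(v)$ be a color that is not low. Then $|V_c\cap S|\geq m^{3/4}-8-t$, and at most $t$ of these vertices lie in edges of $M_c\cap G_4$. So $c\in F_4(a)$ for at least $m^{3/4}/2$ vertices $a\in S$. Since $|F_4(v)\cap F_4(a)|<64$, there are only $O(m^{1/4})$ such colors. Hence the low colors hold at least $m^2-o(m^2)$ tokens, a contradiction.
\end{proof}

\begin{lemma}\label{lem:stall}
If an allocation satisfies \eqref{eq:cheap} and has a packing, then it has a packing with $x_c\geq\ell_c$ for every $c$.
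\end{lemma}

\begin{proof}
Suppose not, and use the notation of Lemma~\ref{lem:exposure}. We show that almost every pair can be made available, deduce that the colors of $\cc S$ have few edges, and then count. Note that $2\nu=(q-1)\mu$ and $n^2=4\nu+O(m)$, and that every vertex lies in $3\nu+O(m)$ of the sets $U_c$.

\noindent\textit{Almost every pair lies in $E_k$.} Choose $k\leq\sqrt m$ with $|E_{k+1}|\leq|E_k|+m^{3/2}$. Put $R=R_k$ and $d(v)=\deg_{E_{k+1}}(v)$, and let $\eta(v)$ be the number of $c\notin R$ with $v\in Y_c$. The left side of \eqref{eq:count} is $\sum_v(\nu-\eta(v))d(v)$. For $c\in R$, \eqref{eq:y} and $x_c'\leq\ell_c$ give
\[
 y_c\geq\frac m3-O(1),\qquad\frac m3-x_c'\geq\frac{2e_c}3-O(1).
\]
In particular,
\[
 y_c(y_c-1+2x_c')\geq mx_c'+\frac m3\Bigl(\frac m3-x_c'\Bigr)-O(m).
\]
Put $\Delta=\sum_{c\in R}(m/3-x_c')$. Since $\nu\sum d(v)=m\sum x_c'+o(m^4)$, inequality \eqref{eq:count} yields $\sum\eta(v)d(v)+m\Delta/3\leq o(m^4)$. Therefore
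\[
 |\Delta|=o(m^3),\qquad\sum_{c\in R}e_c=o(m^3),\qquad\sum_v\eta(v)d(v)=o(m^4).
\]
We also have $0\leq m+1-y_c-2x_c'\leq2(m/3-x_c')+O(1)$. So \eqref{eq:count} gives
\[
 \sum_v(\nu-\eta(v))(m-d(v))\leq\sum_{c\in R}y_c(m+1-y_c-2x_c')+o(m^4)=o(m^4).
\]
Adding the last two estimates involving $\eta$, we find that $\sum_v\min\{d(v),m-d(v)\}=o(m^2)$.

Let $A_1=\{v:d(v)\geq m/2\}$. Every pair with exactly one vertex in $A_1$ contributes to this last sum, whether or not it lies in $E_{k+1}$. Hence $|A_1|(m-|A_1|)=o(m^2)$. Since $|E_0|\geq m^2/18-O(m)$, we cannot have $|A_1|=o(m)$. It follows that $E_{k+1}$, and hence $E_k$, contains all but $o(m^2)$ pairs.

From $m|R|/3=\Delta+\mu|E_k|$ we now get $|R|=3\nu+o(m^2)$. So $\nu+o(m^2)$ colors lie outside $R$, and $\sum_{c\notin R}u_c=o(m^3)$. Each $c\in\cc N$ has $\ell_c\geq0$, and thus $u_c\geq m/2-O(1)$. Hence $|\cc N\setminus R|=o(m^2)$.

\noindent\textit{The colors of $\cc S$ have few edges.} Let $\sigma(v)$ be the number of colors in $\cc S$ that do not cover $v$ plus the number of colors in $\cc N$ that do. Then
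\[
 \Sigma':=\sum_v\sigma(v)=\sum_{c\in\cc S}u_c+\sum_{c\in\cc N}e_c\geq\Sigma.
\]
Let $\xi(v)$ be the number of colors in $R$ that cover $v$. We have $\sum\xi(v)=o(m^3)$ and $\sigma(v)\geq\eta(v)+\xi(v)-o(m^2)$. Write $\bar d_i(v)=m-1-\deg_{E_i}(v)$. For $i\in\{k,k+1\}$ and $ab\notin E_{i+1}$, we claim that
\begin{equation}\label{eq:nonedge}
 \nu-\eta(a)\leq\xi(b)+\mu\bar d_i(b)+o(m^2).
\end{equation}
The left side counts the colors $c\in R$ with $a\in Y_c$. None of them has $b\in Y_c$, by Lemma~\ref{lem:exposure}. At most $\xi(b)+3q$ of them have $b\notin V_c$, and at most $\mu\bar d_i(b)$ use an edge at $b$ that is not in $E_i$. For each remaining color, $(c,a)$ is one of the at most $2im$ exceptions belonging to edges of $E_i$ at $b$. This proves the claim.

Call $a$ \emph{heavy} if $\eta(a)\geq0.99\nu$. Suppose that $a$ is not heavy. By \eqref{eq:nonedge}, its non-neighbors $b$ in $E_{k+1}$ satisfy $\xi(b)+\mu\bar d_k(b)\geq\nu/101$. Only $o(m)$ vertices do so, and hence $\bar d_{k+1}(a)=o(m)$. Now \eqref{eq:nonedge} with $i=k+1$ shows that if $ab\notin E_{k+2}$ and neither end is heavy, then $\xi(b)\geq\nu/101$.

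No edge of a color in $\cc S$ lies in any $E_i$. So every such edge contains either a heavy vertex or a vertex $b$ that is not heavy and has $\xi(b)\geq\nu/101$. A heavy vertex $a$ lies in at most $n^2-|R|-\eta(a)\leq0.01\nu+o(m^2)\leq\sigma(a)/90$ of these edges. A vertex $b$ of the second kind lies in at most $\mu\bar d_{k+1}(b)=o(m^2)\leq\sigma(b)/90$ of them. Therefore
\begin{equation}\label{eq:surplus}
 \sum_{c\in\cc S}x_c\leq\frac{\Sigma'}{90}.
\end{equation}

\noindent\textit{The final count.} Since $c_0\in\cc N$,
\[
 \sum_{c\in\cc N}\ell_c\geq1+\mu\binom m2-\sum_{c\in\cc S}x_c.
\]
Expand $\ell_c$ using $2u_c-q=\frac{2m-q}mu_c-\frac qme_c$. Summed over all colors, $\sum u_c=mq(q+2m)$ and $\sum z_c=3mq$. The inequality becomes
\begin{equation}\label{eq:final}
 q(q^2-m^2)+\frac{2m-q}m\sum_{c\in\cc S}u_c+\frac qm\sum_{c\in\cc N}e_c+3\leq\sum_{c\in\cc S}(3x_c+z_c)+\sum_{c\in\cc N}(s_c+2p_c).
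\end{equation}
A color that is not low has $z_c=O(m^{-3/4}u_c)$, and a color that is not top has $s_c+2p_c=O(m^{-3/4}e_c)$. By \eqref{eq:surplus}, the right side of \eqref{eq:final} is therefore at most $\Gamma+(1/30+o(1))\Sigma'$. The left side is at least $q(q^2-m^2)+(1-11/m)\Sigma'+3$. Since $\Sigma'\geq\Sigma$, this contradicts \eqref{eq:cheap}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cruse}]
Necessity is Lemma~\ref{lem:necessity}. Assume \eqref{eq:hall}. If $m\geq21$ and $n\geq2m+12$, apply Lemma~\ref{lem:general}. If $2m\leq n\leq2m+11$ and $n$ is large, apply Lemmas~\ref{lem:cheap}--\ref{lem:stall} and Lemma~\ref{lem:reduction}. If $m\leq20$ and $n\geq216$, then $n\not\equiv1$ by Lemma~\ref{lem:necessity}, and Corollary~\ref{cor:evans} applies. Its proof below does not use this last case.
\end{proof}

\begin{remark}\label{rem:sharp}
Let the box be a cube of order $m\geq2$, and let $n\not\equiv1$. The $m^2$ old colors have $U_c=\varnothing$ and $r_c\equiv-q$, and the others have $U_c=A$ and $r_c\leq1$. Unless $W=A$ and $n\equiv2$, only old colors contribute to \eqref{eq:hall}, and $W=\varnothing$ gives the strongest inequality. For $q\geq m$ it is a restriction only when $q\equiv1$, and then it is \eqref{eq:source}. If $W=A$ and $n\equiv2$, all $r_c$ are at most $1$, and \eqref{eq:hall} holds for $q\geq m$. This recovers the criterion of~\cite{B26} in the range of Theorem~\ref{thm:cruse}.

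If $3\mid m$, $m\geq6$ and $n=2m-1$, then every $r_c$ equals $1$. Condition \eqref{eq:hall} holds, since $m^2\leq P$ and $n^2\leq3mq+P$, but there is no embedding~\cite{B26}. So the bound $2m$ cannot be lowered. The pair $(m,n)=(2,5)$ shows in the same way that some lower bound $n_0$ is needed.
\end{remark}

\section{Smallest hosts for partial cubes}\label{sec:hosts}

\begin{proof}[Proof of Theorem~\ref{thm:evans}]
Put $J=\lfloor m(3m+1)/4\rfloor$.

\noindent\textit{Necessity.} There is no cube of order $n\equiv1$. Let $n\equiv0$, and take $W\subseteq A$ with $|W|=j$. Since $m-j\equiv2$, we may place a cube of order $m-j$ on $A\setminus W$. Fill the edges inside $W$ properly with $j^2$ further colors. In an embedding, each of the first $(m-j)^2$ colors must cover the $q+j\equiv1$ vertices of $W\cup B$ by edges that meet $B$. This requires weight at least $2$. The total weight available is $3qj+P$, which gives (i).

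Let $n\equiv2$. Give the singleton edges distinct colors. Split the pair edges, with at most one left over, into couples of disjoint edges. This is possible by Dirac's theorem, because each pair edge is disjoint from at least half of them. Give each couple its own color. We obtain $J\leq m^2$ colors of weight $2$. In a cube of order $n$ every color has weight congruent to $1$, so these colors have weight at least $4$. Hence $n^2+3J\leq n(3n+1)/2$, which is (ii).

\noindent\textit{Sufficiency.} Either condition implies $q\geq m+12$. Indeed, for $m\geq100$,
\[
 (m+11)(3m+46)<4(m-2)^2,\qquad(2m+11)(2m+12)<\tfrac32m(3m+1)-3\leq6J.
\]
Every edge of $\cc H_m$ meets fewer than $3m^2<n^2$ others, so the partial cube extends greedily to a box. By Lemma~\ref{lem:general}, it suffices to verify \eqref{eq:hall}. Put $K=A\setminus W$, $k=|K|$, $w=|W|$, and $\phi_c=(r_c-|U_c\cap K|)^+$.

Suppose that (ii) holds, so that $r_c\equiv1-\delta_c$. Then $r_c+\delta_c\leq1+3\lfloor\delta_c/2\rfloor$. Summing gives $\sum(r_c+\delta_c)\leq n^2+3J$, and \eqref{eq:global} follows. Now let $K\neq\varnothing$. Since $r_c\leq1+\delta_c/2$, we have $\phi_c\leq\delta_c/2$ unless $c$ covers all of $K$, and at most $m^2$ colors do so. Condition (ii) gives $q\geq1.1m$, and therefore
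\[
 \sum\phi_c\leq m^2+\frac{m(3m+1)}4\leq P.
\]

Suppose that (i) holds, that is, $n\equiv0$ and $2(m-j)^2\leq3qj+P$. Since $r_c\leq2\delta_c$, we have $\sum r_c\leq m(3m+1)\leq3q(m-1)$. This settles $k\leq1$. If $k\geq2$, fix two vertices of $K$. Then $\phi_c$ is at most the number of these two that $c$ covers, so $\sum\phi_c\leq2m^2$. For $w\geq j+3$ this suffices, because $2m^2\leq2(m-j)^2+8m\leq3qw+P$.

It remains to treat $w\leq j+2$. A color with $\phi_c\geq1$ covers at least $k-1$ vertices of $K$. A color with $\phi_c=2$ has $U_c\subseteq W$ and $u_c\equiv m-2\equiv j$, so $u_c\geq j$. If $w<j$, there is no color of the latter kind, and $\sum\phi_c\leq km^2/(k-1)\leq P$.

Finally let $w=j+i$ with $0\leq i\leq2$. A color with $\phi_c=2$ covers at most $i$ vertices of $W$, so its edges inside $K$ cover at least $k-2i$ vertices. For a color with $\phi_c=1$, the edges inside $K$ cover at least $k-1-2w\geq k/2$ vertices. The sizes of all edges inside $K$ sum to $k^3$. Hence
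\[
 \sum\phi_c\leq\frac{2k^3}{k-2i}=2(k+i)^2+\frac{6i^2k+4i^3}{k-2i}\leq2(m-j)^2+8i^2\leq3qw+P.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:evans}]
A partial cube of order less than $100$ may be regarded as one of order $100$, and \eqref{eq:source} holds for $m=100$ and $n\geq216$. So assume $m\geq100$. If $n\equiv0$, then \eqref{eq:source} implies (i). If $n\equiv2$, then \eqref{eq:source} gives $n\geq2.15m$, which implies (ii).
\end{proof}

We close with the uniform problem of~\cite{B24,BR}, where no allocation is needed. The bound $2m$ below is necessary even for one-factorizations of $K_m^3$~\cite{HH}.

\begin{theorem}\label{thm:triples}
If $n$ is a sufficiently large multiple of $3$ and $n\geq2m$, then every proper partial edge-coloring of $K_m^3$ with at most $\binom{n-1}2$ colors extends to a one-factorization of $K_n^3$.
\end{theorem}

\begin{proof}
By adding vertices and coloring greedily, we may assume that $m=\lfloor n/2\rfloor$ and that all of $K_m^3$ is colored. Define $U_c$ as before, and put
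\[
 Z_c=\varnothing,\qquad s_c=p_c=0,\qquad\mu=q,\qquad\nu=\binom q2,\qquad\ell_c=\frac{2u_c-q}3.
\]
By the main theorem of~\cite{B24}, the coloring extends if and only if there is a packing with $x_c\geq\ell_c$ for all $c$. Again $|L(v)|=\mu(m-1)+\nu$ and $2\nu=(q-1)\mu$, and the number of colors is $4\nu+O(m)$.

The proof of Lemma~\ref{lem:packing} shows that $G_3$ is triangle-free, because $5\nu$ and $i\nu+\mu(m-i)$, for $i=3,4$, exceed the number of colors by $\Omega(m^2)$. Moreover,
\[
 |L(a)\cap L(b)|\geq\binom{n-1}2-2\binom{m-1}2+m-2\geq\mu(m-1)+2m-3.
\]
So $G_4$ is empty and a packing exists.

Suppose that the minimum shortfall is positive. Lemma~\ref{lem:exposure} and the proof of \eqref{eq:surplus} use only the relations just listed, and apply unchanged. In \eqref{eq:final}, the term $q(q^2-m^2)$ is replaced by $q(q-m)(q+m-3)/2\geq0$, and the right side is $3\sum_{c\in\cc S}x_c$. Thus $(1-1/m)\Sigma'+3\leq\Sigma'/30$, a contradiction.
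\end{proof}

\end{document}
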